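# Escape rates of wave packets in dilute hard-disk and hard-sphere billiards of arbitrary shape, in and beyond the diffraction regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the autocorrelation function of a Gaussian wave packet decays among $N$ fixed hard disks or spheres of radius $a$, separated by distances of order $R\gg a$. Starting from the Schrödinger equation, we prove upper and lower bounds on its envelope whose exponents agree up to $o(1)$ per collision. The method covers any arrangement without nearly collinear triples, wave numbers $1/a\ll k_0\lesssim R/a^2$, and times up to the end of exponential decay. In the diffraction regime, the long-time escape rate from spheres is $\lambda_1+\lambda_2-2h$, where the Lyapunov exponents and the entropy are those of the orbits built from the longest flights. This proves a formula of Goussev and Dorfman and extends it to all such shapes. We also show where that formula fails. At earlier times, the rate in the three- and four-sphere billiards oscillates with $k_0a$ and reaches the classical value. For three spheres we find the rate in closed form through the onset of geometric shadow.

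## I. INTRODUCTION

A basic question in quantum chaos is how far the classical dynamics of an open system fixes the rate at which a quantum particle leaves it. One may approach it through scattering resonances or through the evolution of wave packets. For convex scatterers, more is known about the resonances. Gaspard and Rice [1] and Ikawa [2] found a resonance-free strip whose width is given by a topological pressure (see also [3]). For a fixed planar billiard, a wider strip is available as the wave number tends to infinity [4]. Such results bound the decay from one side only. In the other direction, systems of small convex bodies have infinitely many resonances in some strip [5], but this does not give the rate of a packet. Computed resonances of few-scatterer billiards [6,7] form chains, along which the widths oscillate. Finite-matrix descriptions are known for quantum graphs [8] and for degenerating hyperbolic surfaces [9].

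The time-dependent problem was taken up by Goussev and Dorfman [10]. They studied
$$C(t)=|\langle\phi|e^{-iHt/\hbar}|\phi\rangle|^2 \tag{1}$$
for two, three or four scatterers in the diffraction regime $1\ll k_0a\ll R/a$. For equidistant spheres they obtained an envelope $e^{-\gamma t}$ with
$$\gamma=\lambda_1+\lambda_2-2h. \tag{2}$$
Here $\lambda_{1,2}$ are the positive Lyapunov exponents and $h$ is the Kolmogorov-Sinai entropy; the classical rate is $\lambda_1+\lambda_2-h$. They estimated that their analysis applies for about $k_0a$ collisions. It has no error bounds, and it adds in phase all orbits of equal center-to-center length. The true lengths of these orbits differ by amounts of order $a$, that is, by many wavelengths.

In this paper we keep these phases and control all errors. The main result, Eqs. (20) and (21), expresses the envelope of $C(t)$ through the zeros of a finite determinant, for any number of scatterers. To our knowledge it is the first two-sided estimate of wave packet decay in a billiard with a chaotic repeller. Let $\sigma$ be the packet width, $v$ its speed, $n=vt/R$, and $F=k_0a^2/R$ the Fresnel number. Three consequences follow.

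First, Eq. (2) holds when $F\to0$ and $n\gg(\sigma/a)^2$, and it extends to arbitrary fixed shapes. It stops holding when $n$ reaches $[k_0\sigma/\ln(R/a)]^2$, and we compute the deviation there.

Second, for $n\ll(\sigma/a)^2$ Eq. (2) is false in general. In the three- and four-sphere billiards, the rate takes every value between Eq. (2) and the classical rate as $k_0a$ varies.

Third, for three spheres and any bounded $F$, the long-time rate is
$$\gamma=\lambda_1+\lambda_2-h-\frac vR\ln\left(1+\left|\cos\frac F8\right|\right),\qquad h=\frac vR\ln2. \tag{3}$$
This is Eq. (2) at $F=0$ and the classical rate at $F=4\pi$.

Section II derives an integral representation of the autocorrelation amplitude. Section III proves the two bounds, Section IV evaluates the rates, and Section V summarizes. Two technical estimates are given in the appendices.

## II. HARD-DISK AND HARD-SPHERE SCATTERING SYSTEMS

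### A. General formulation

We set $\hbar=m=1$, work in dimension $d=2$ or $3$, and write $p=(d-1)/2$. The Hamiltonian is $-\frac12\Delta$, with Dirichlet conditions on $N\ge2$ balls of radius $a$ centered at $\mathbf R_j$. Let $R$ be the largest distance between centers. We assume that all angles of all triangles of centers exceed a fixed positive constant.

A *flight* $e=(i,j)$ runs from $\mathbf R_i$ to $\mathbf R_j$, with length $L_e$ and direction $\omega_e$. A *collision* $\alpha=(i,j,l)$ is a pair of consecutive flights, where $l=i$ is allowed. Its normal, angle of incidence, reflection point and amplitude are defined by
$$\omega_{jl}-\omega_{ij}=2\nu_\alpha\cos\theta_\alpha,\quad |\nu_\alpha|=1,\quad \mathbf r_\alpha=\mathbf R_j+a\nu_\alpha,\quad A_\alpha=(a/2)^p(\cos\theta_\alpha)^{1-p},$$
with $\cos\theta_\alpha>0$. If the flight $e$ leads from collision $\alpha$ to collision $\beta$, we put
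$$Q_{\beta\alpha}(k)=-A_\alpha L_e^{-p}e^{ik\ell_{\beta\alpha}},\qquad \ell_{\beta\alpha}=|\mathbf r_\beta-\mathbf r_\alpha|. \tag{4}$$
All other entries are zero, and $D(k)=\det[1-Q(k)]$. The matrix $Q$ refines the transition matrix of Refs. [1,10], which is indexed by flights.

### B. Wave packet

For a flight $e$, we take the Gaussian
$$\phi(\mathbf r)=(\pi\sigma^2)^{-d/4}\exp\left[-\frac{|\mathbf r-\mathbf r_0|^2}{2\sigma^2}+ik_0\,\omega_e\cdot(\mathbf r-\mathbf r_0)\right], \tag{5}$$
restricted to the billiard. Its center $\mathbf r_0$ is the midpoint of $e$ displaced by $\mathbf b\perp\omega_e$, with $|\mathbf b|\le\sqrt{R/k_0}$. We write $\Omega_{e,\mathbf b}(t)=\langle\phi|e^{-iHt}|\phi\rangle$. A single packet may miss a resonance for reasons of symmetry, so we study
$$C^*(t)=\max_{e,\mathbf b}|\Omega_{e,\mathbf b}(t)|^2 .$$

Put $\Lambda=\ln(R/a)$. All limits are taken along sequences of billiards, packets and times such that
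$$k_0a\to\infty,\quad F\le F_0,\quad \frac{k_0\sigma^2}R\to0,\quad \frac n\Lambda\to\infty,\quad n\le C_0\left(\frac{k_0\sigma}\Lambda\right)^2. \tag{6}$$
Here $N$, $F_0$ and $C_0$ are arbitrary but fixed. The shape may vary along the sequence. The letters $c$ and $C$ denote positive constants.

In derivations we set $R=1$, so that $n=k_0t$. Then $a\to0$, and $a$, $k_0$, $\sigma$ are all $e^{O(\Lambda)}$. We call a quantity *negligible* if it is $O(e^{-c(k_0\sigma)^2})$. By Eq. (6), it remains so after multiplication by $e^{O(\Lambda n)}$.

Complex wave numbers are written $k=x-iy$, and $y$ is called the depth. We work in the box
$$\mathcal B:\quad |x-k_0|\le k_0/2,\qquad |y|\le p\Lambda+B_1,$$
with a constant $B_1$ chosen later. In $\mathcal B$, the quantity $a^p|e^{ikL}|$ is bounded for $L\le1$, and hence so is $Q$. For a suitable constant $B_0$ we have $\|Q\|\le\frac12$ whenever $y\le y_0=p\Lambda-B_0$.

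### C. Multiple collision expansion

The outgoing Green function of $-\Delta-k^2$ satisfies $G(\mathbf r)=g_ke^{ikr}r^{-p}[1+O(1/|k|r)]$, where $g_k=\frac12(2\pi)^{-p}k^{p-1}e^{-i\pi(d-3)/4}$. For a unit vector $\omega$ and $|\xi|<L/4$ it has the exact representation
$$G(L\omega+\xi)=g_k\frac{e^{ikL}}{L^p}\int_{u\perp\omega}J\,e^{iK\cdot\xi}\,d\mu(u),\qquad d\mu=\pi^{-p}e^{-|u|^2}du, \tag{7}$$
where
$$K=\Big(k+\frac{i|u|^2}L\Big)\omega+\Big(\frac{|u|^2}{L^2}-\frac{2ik}L\Big)^{1/2}u,\qquad J=\Big(1+\frac{i|u|^2}{2kL}\Big)^{p-1}.$$
To verify this, take $k$ on the positive imaginary axis and start from Weyl's formula [11],
$$G(\mathbf r)=\frac i2(2\pi)^{1-d}\int e^{iK\cdot\mathbf r}\,\frac{dK_\perp}{K\cdot\omega},\qquad K\cdot K=k^2.$$
The substitution $K_\perp\to u$ is then real and gives Eq. (7). Both sides continue analytically to $\operatorname{Re}k>0$. For $k\in\mathcal B$ and $c\le L\le1$, the factor $J$ is bounded and
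$$|K-k\omega|\le C\big(\sqrt{k_0}\,|u|+|u|^2\big). \tag{8}$$
Since $a^2k_0\le F_0$, every fixed power of $e^{a|\operatorname{Im}K|}$ is $O(e^{|u|^2/100})$.

Let the wave $e^{iK\cdot\mathbf r}$ fall on a single ball at the origin. Cut the scattered wave off smoothly near the ball and apply $-\Delta-k^2$. This gives a source $\rho_K$ supported in $|\mathbf r|<3a$, and outside that region the scattered wave equals $G*\rho_K$. The function
$$f(K',K)=g_k\int e^{-iK'\cdot\mathbf r}\rho_K(\mathbf r)\,d\mathbf r$$
is the analytic continuation of the scattering amplitude. Let $K(u)$ and $K'(u')$ be as in Eq. (7), with directions $\omega$ and $\omega'$, and put $U=|u|^2+|u'|^2$. Appendix A shows that, uniformly in $\mathcal B$,
$$|f(K',K)|\le a^{-C}e^{U/8}. \tag{9}$$
If $\omega$ and $\omega'$ are the two directions of a collision $\alpha$, it also shows that
$$\big|f(K',K)+A_\alpha e^{ia\nu_\alpha\cdot(K-K')}\big|\le o(1)\,a^pe^{U/8}. \tag{10}$$

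We write the wave arriving along a flight $e$ as $\int\psi_e(u)e^{iK\cdot\xi}d\mu$, with $\xi$ measured from the center of the target. By Eq. (7), one collision followed by one flight acts exactly on $\bigoplus_eL^2(\mu)$ as
$$(\mathcal Q\psi)_{e'}(u')=\frac{e^{ikL_{e'}}}{L_{e'}^p}J\sum_{e\to e'}\int f(K',K)\,\psi_e(u)\,d\mu(u). \tag{11}$$
For real $k$ we have $\|\mathcal Q\|=O(a^p)$. The multiple collision series therefore converges, and its sum is the unique outgoing solution of the Dirichlet problem.

The approximate kernel in Eq. (10) factorizes. For a collision $\alpha$ with incoming flight $e$, define
$$(\mathcal V\psi)_\alpha=\int e^{ia\nu_\alpha\cdot K}\psi_e\,d\mu .$$
For a vector $c_\alpha$ indexed by collisions, define
$$(\mathcal Uc)_{e'}=-\frac{e^{ikL_{e'}}}{L_{e'}^p}J\sum_\alpha A_\alpha c_\alpha e^{-ia\nu_\alpha\cdot K'},$$
where the sum is over collisions with outgoing flight $e'$. Both maps are bounded in $\mathcal B$. By Eq. (7), the nonzero entries of $\mathcal{VU}$ are $-A_\alpha G(\mathbf r_\beta-\mathbf r_\alpha)/g_k$. Hence
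$$\mathcal Q=\mathcal{UV}+\mathcal E,\qquad\|\mathcal E\|=o(1),\qquad\mathcal{VU}=Q+o(1). \tag{12}$$
With $\mathcal R=(1-\mathcal E)^{-1}$ and $\tilde Q=\mathcal{VRU}=Q+o(1)$, we obtain
$$(1-\mathcal Q)^{-1}=\mathcal R+\mathcal{RU}(1-\tilde Q)^{-1}\mathcal{VR}. \tag{13}$$
All poles in $\mathcal B$ thus come from zeros of $\tilde D=\det(1-\tilde Q)=D+o(1)$.

### D. Autocorrelation amplitude

Truncate $\phi$ to $|\mathbf r-\mathbf r_0|\le k_0\sigma^2$, which changes $\Omega$ negligibly, and let $k\in[k_0/2,3k_0/2]$ be real. Equation (7) also applies to the *half flights* that join the midpoint of $e=(i,j)$ to a center. On these, the emitted wave $G*\phi$ has amplitude $g_ke^{ikL}L^{-p}Je^{-iK\cdot\mathbf b}\hat\phi(K)$, where
$$\hat\phi(K)=\int\phi(\mathbf r)\,e^{-iK\cdot(\mathbf r-\mathbf r_0)}d\mathbf r .$$
The overlap of $\phi$ with an arriving plane wave is $e^{iK\cdot\mathbf b}\hat\phi(K)$.

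Appendix B shows that $\hat\phi$ may be replaced by zero, with negligible error, except on the two half flights with direction $\omega_e$. On those it may be replaced by
$$(4\pi\sigma^2)^{d/4}e^{-\sigma^2(k-k_0)^2/2}\,e^{ik_0\sigma^2|u|^2/L}. \tag{14}$$
By Eq. (9), the discarded terms remain negligible after scattering. They include all terms with a single collision. The rest of the scattered part of $\langle\phi|(-\Delta-k^2)^{-1}|\phi\rangle$ is
$$S(k)=g_k(4\pi\sigma^2)^{d/2}e^{-\sigma^2(k-k_0)^2}\,\psi^{\rm out}(1-\mathcal Q)^{-1}\psi^{\rm in}. \tag{15}$$
The vector $\psi^{\rm in}$ is the wave produced by the first collision, at $j$. The functional $\psi^{\rm out}$ performs the last collision, at $i$, and takes the overlap. We place the factors $e^{ikL_e/2}$ of both half flights in $\psi^{\rm out}$. Then both objects are holomorphic and bounded in $\mathcal B$, and $\psi^{\rm out}=O(a^p)$ for $y\le0$.

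The last factor in Eq. (14) is $1+o(1)|u|^2$. Equations (7) and (10) therefore give $\psi^{\rm in}=\mathcal Uc^{\rm in}+o(1)$ and $\psi^{\rm out}=(c^{\rm out})^T\mathcal V+o(1)$. The bounded vectors $c^{\rm in}$ and $c^{\rm out}$ describe a point source and a point detector at $\mathbf r_0$. The product $c^{\rm out}_\alpha c^{\rm in}_\beta$ vanishes unless $e$ leads from $\alpha$ to $\beta$. In that case it equals, up to $o(1)$,
$$-A_\alpha(L_e/2)^{-2p}e^{ik(|\mathbf r_\beta-\mathbf r_0|+|\mathbf r_0-\mathbf r_\alpha|)}=(4/L_e)^pQ_{\beta\alpha}\,e^{2ik|\mathbf b-\mathbf m_{\beta\alpha}|^2/L_e}+o(1).$$
Here $\mathbf m_{\beta\alpha}$ is the part of $a(\nu_\alpha+\nu_\beta)/2$ perpendicular to $\omega_e$, and the distances have been expanded to second order in the transverse displacements. We accordingly define
$$T_{e,\mathbf b}=\Big(\frac4{L_e}\Big)^p\sum_{\alpha\overset e\to\beta}e^{2ik|\mathbf b-\mathbf m_{\beta\alpha}|^2/L_e}\,Q_{\beta\alpha}\big[(1-Q)^{-1}\big]_{\alpha\beta}. \tag{16}$$
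By Eq. (13) and Cramer's rule, $\tilde D\,\psi^{\rm out}(1-\mathcal Q)^{-1}\psi^{\rm in}$ is holomorphic and equals $DT_{e,\mathbf b}+o(1)$.

By Stone's formula, the scattered part of the spectral density is $(k/\pi i)[S(k)-\overline{S(\bar k)}]$, up to a negligible term. For $y\ge0$ the second term is holomorphic, and it is $O(a^p)$ times the prefactor in Eq. (15). It can therefore be absorbed in the $o(1)$ error. The free part of $\Omega$ and the spectrum outside $[k_0/2,3k_0/2]$ are negligible by Appendix B. Thus, for all $t'\ge t$,
$$\Omega_{e,\mathbf b}(t')=\int_{k_0/2}^{3k_0/2}\mathcal N(k)\,e^{-ik^2t'/2}\,\frac{P_{e,\mathbf b}(k)}{\tilde D(k)}\,dk+\text{negligible}, \tag{17}$$
with $\mathcal N=(kg_k/\pi i)(4\pi\sigma^2)^{d/2}e^{-\sigma^2(k-k_0)^2}$. The functions $P_{e,\mathbf b}$ and $\tilde D$ are bounded and holomorphic in the lower half of $\mathcal B$, where uniformly
$$P_{e,\mathbf b}=DT_{e,\mathbf b}+o(1),\qquad\tilde D=D+o(1). \tag{18}$$

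## III. ENVELOPE OF THE AUTOCORRELATION FUNCTION

### A. The envelope law

For $k=x-iy$, define
$$W_k(t)=2\sigma^2(x-k_0)^2+2xyt,\qquad W(t)=\min_{D(z)=0,\ \operatorname{Re}z>0}W_z(t), \tag{19}$$
with $W=\infty$ if there are no such zeros. The first term measures how weakly the packet excites a resonance, and the second measures the decay of that resonance.

**Theorem.** *Assume Eq. (6), fix any constant $B$, and put $W_B=(2p\Lambda+B)n$. Then*
$$\ln C^*(t)\le-\min\{W(t),W_B\}+o(n). \tag{20}$$
*If $W(t)\le W_B$, then for every fixed $\eta>0$ there is a time $t'\in[t,(1+\eta)t]$ at which*
$$\ln C^*(t')=-W(t')+o(n). \tag{21}$$
*If $F\to0$, the same holds with only the packets $\mathbf b=0$ included in $C^*$.*

The condition $W\le W_B$ excludes nearly complete destructive interference among the longest flights. It holds in every case for which Section IV gives a rate. The proof uses three elementary facts.

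(i) In $\mathcal B$ we have $|\mathcal N(k)e^{-ik^2t/2}|=e^{-W_k(t)/2+O(\Lambda)}$. Also $\partial_xW_k=o(n)$ and $\partial_yW_k=2xt=O(n)$.

(ii) Completing the square and using the last condition in Eq. (6), we find
$$W_k(t')\ge\sigma^2(x-k_0)^2+2p\Lambda k_0t'-Cn\qquad(x>0,\ y\ge y_0,\ t\le t'\le2t). \tag{22}$$
The same computation lets us choose $B_1$ so that $W_k(t)>W_B$ whenever $x>0$ and $y\ge p\Lambda+B_1-3$.

(iii) A disk of fixed radius centered in $\mathcal B$ contains a bounded number of zeros of $D$. At points of $\mathcal B$ whose distance from the zeros is bounded below, $|D|$ is bounded below. Indeed, $D(k+\zeta)$ is a fixed polynomial in the quantities $Q_{\beta\alpha}(k)e^{i\zeta\ell_{\beta\alpha}}$, with $Q(k)$ bounded and $c\le\ell_{\beta\alpha}\le2$. These entire functions of $\zeta$ form a relatively compact family. Every limit tends to $1$ as $\operatorname{Im}\zeta\to+\infty$, so it is not identically zero. Hurwitz's theorem gives both claims.

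### B. Upper bound

Fix $\delta>0$ and put $w=\min\{W,W_B\}-\delta n$. Deform the contour in Eq. (17) to the curve
$$y(x)=\max\Big\{0,\ \frac{w-2\sigma^2(x-k_0)^2}{2xt}\Big\}.$$
This curve has the same endpoints, lies in $\mathcal B$ by (ii), and has length $O(k_0)$. Every point swept below the real axis has $W_k\le w$, whereas every zero has $W_z\ge w+\delta n$. By (i), the swept region stays a distance $c\delta$ from the zeros. By (iii) and Eq. (18), $P/\tilde D$ is holomorphic and bounded there.

On the curve itself $W_k\ge w$. Hence $|\Omega_{e,\mathbf b}(t)|\le e^{-w/2+O(\Lambda)}$. Since $\Lambda=o(n)$ and $\delta$ is arbitrary, Eq. (20) follows.

### C. Lower bound

The zeros of $\tilde D$ may cluster, and their contributions may cancel at particular times. We handle this with a time filter, in the spirit of Turán's power-sum method [12].

Let $z=x_z-iy_z$ realize $W(t)\le W_B$, and take $\eta\le1$. Equation (22) gives $\sigma^2(x_z-k_0)^2\le Cn$, so that $x_z/k_0\to1$. Fix a small $\delta>0$ and a large $Y_0$. Consider the circle $|k-z|=\varrho$ and the rectangle
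$$|x-x_z|\le Y,\qquad y_0\le y\le y_z+Y'.$$
By (iii), we can choose $\varrho\in[\delta/2,\delta]$, $Y\in[Y_0,Y_0+1]$ and $Y'\in[1,2]$ so that both curves stay a fixed distance from the zeros of $D$. Enlarging $B_0$ if necessary, the circle lies inside the rectangle. By Rouché's theorem, the rectangle contains a bounded number $M$ of zeros $k_j$ of $\tilde D$, counted with multiplicity.

*A combination of packets that sees $z$.* Put $\mathbf b'=\sqrt{k_0}\,\mathbf b$ and $\mathbf m'=\sqrt{k_0}\,\mathbf m_{\beta\alpha}$, so that $|\mathbf b'|\le1$ and $|\mathbf m'|\le\sqrt{F_0}$. On the circle, the exponential in Eq. (16) is $e^{2i|\mathbf b'-\mathbf m'|^2/L_e}+o(1)$.

These functions of $\mathbf m'$ span a dense subspace of the continuous functions on the ball $|\mathbf m'|\le\sqrt{F_0}$. To see this, divide by $e^{2i(|\mathbf b'|^2+|\mathbf m'|^2)/L_e}$ and differentiate in $\mathbf b'$ at $0$, which produces all polynomials. So, for any $\tau>0$, a finite combination of them is within $\tau$ of $1$. By compactness in $L_e$, the sum of the absolute values of its coefficients can be kept bounded. When $F\to0$, the single value $\mathbf b=0$ suffices.

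Multiply this combination by $L_e(L_e/4)^p$ and sum over $e$. Call the results $\Omega^\sharp$ and $P^\sharp$. On the circle,
$$\frac{P^\sharp}{\tilde D}=\sum_{\alpha,\beta}\ell_{\beta\alpha}Q_{\beta\alpha}[(1-Q)^{-1}]_{\alpha\beta}+O(\tau)+o(1)=\frac{iD'}D+O(\tau)+o(1).$$
The circle encloses at least one zero of $D$. For small $\tau$, therefore,
$$\Big|\sum_{|k-z|<\varrho}\operatorname{Res}\frac{P^\sharp}{\tilde D}\Big|\ge\frac12. \tag{23}$$

*The filter.* Put $s=k_0(t'-t)$, $\zeta(k)=(k^2-z^2)/2k_0$ and $m=\lceil n\rceil$. Let $\Psi(s)$ be the $m$-fold convolution of the uniform probability density on $[0,\eta n/m]$. It is supported in $[0,\eta n]$, and
$$\hat\Psi(\zeta)=\int\Psi e^{-i\zeta s}ds=\Big(\frac{1-e^{-i\zeta\eta n/m}}{i\zeta\eta n/m}\Big)^m,\qquad\|\Psi^{(j)}\|_1\le(4/\eta)^j\quad(j\le M).$$
Define $X(k)=e^{-i\zeta n}\hat\Psi(\zeta)\mathcal N(k)/\mathcal N(z)$. The two obvious bounds on $\hat\Psi$ give
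$$|X(k)|\le C\min\Big\{1,\Big(\frac4{\eta|\zeta|}\Big)^m\Big\}\max_{t'\in\{t,(1+\eta)t\}}e^{[W_z(t')-W_k(t')]/2}. \tag{24}$$
In the closed disk $|k-z|\le\varrho$ we also have $|1/X|\le e^{C\delta n}$, with $C$ independent of $\delta$.

Let $\Pi(\zeta)=\prod_j[\zeta-\zeta(k_j)]$, and form the Hermite interpolation polynomial
$$\Phi(\zeta)=\frac1{2\pi i}\oint_{|k-z|=\varrho}\frac{\Pi(\zeta(k))-\Pi(\zeta)}{\zeta(k)-\zeta}\,\frac{d\zeta(k)}{\Pi(\zeta(k))X(k)}.$$
It has degree less than $M$ and coefficients $O(e^{C\delta n})$. To the order of their multiplicities, $\Phi X=1$ at the $k_j$ inside the circle and $\Phi X=0$ at the other $k_j$. Equation (17) gives
$$I:=\int\big[\Phi(-i\partial_s)\Psi\big]\frac{e^{iz^2t'/2}}{\mathcal N(z)}\,\Omega^\sharp(t')\,ds=\int_{k_0/2}^{3k_0/2}\Phi X\,\frac{P^\sharp}{\tilde D}\,dk+o(1). \tag{25}$$

*Shifting the contour.* Lower the contour to depth $y_0$, and then around the sides and bottom of the rectangle. The poles that are crossed contribute $-2\pi i$ times the sum in Eq. (23). On the new contour $P^\sharp/\tilde D$ is bounded, and there are three kinds of pieces.

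1. The vertical segments at $x=k_0/2$ and $x=3k_0/2$ are negligible.
2. On the bottom of the rectangle, $W_k(t')-W_z(t')\ge n$ by (i). Thus $|X|\le Ce^{-n/2}$ there.
3. Elsewhere $y\ge y_0$ and $|k-z|\ge Y_0$. We have $W_z(t')\le(t'/t)W_B$, so Eq. (22) gives $W_z(t')-W_k(t')\le Cn$. Also $|k-z|/2\le|\zeta|\le2|k-z|$. Equation (24) then yields $|X|\le(C/\eta|k-z|)^m$, with $C$ independent of $Y_0$ and $\delta$. For large $Y_0$, these pieces contribute $O(e^{-n+C\delta n})$.

For small $\delta$ all three contributions tend to zero, and so $|I|\ge1$. Bounding the first integral in Eq. (25) by absolute values, we find a $t'\in[t,(1+\eta)t]$ with
$$\ln C^*(t')\ge-W_z(t')-C\delta n-O(\Lambda).$$

It remains to compare $W_z(t')$ with $W(t')$. Let $z'$ realize $W(t')$. Equation (22) gives $\sigma^2(x_{z'}-k_0)^2\le Cn$, and hence
$$W(t')\ge\frac{t'}tW_{z'}(t)-C\eta n\ge\frac{t'}tW_z(t)-C\eta n\ge W_z(t')-C\eta n.$$
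We may take $\delta$ and $\eta$ as small as we like, because a shorter window is contained in a longer one. Together with Eq. (20) at time $t'$, this proves Eq. (21).

## IV. CLASSICAL AND QUANTUM ESCAPE RATES

By the theorem, $\gamma=W(t)/t$ is the escape rate up to $o(v/R)$. When $n=o[(k_0\sigma/\Lambda)^2]$, Eq. (22) confines the minimizing zero to $\sigma|x-k_0|=O(\sqrt n)$, and Eq. (19) simplifies to
$$W(t)=\min_z\,[2\sigma^2(x-k_0)^2+2yn]+o(n). \tag{26}$$
We assume this range of $n$ below, except in Eqs. (27) and (29).

### A. Billiards of arbitrary shape

Let $|Q|(y)$ be the matrix of absolute values of the entries of $Q(-iy)$. Let $y_P$ be the depth at which its spectral radius equals $1$, and put $\gamma_P=2vy_P$. The orbit along a longest flight shows that $y_P=p\Lambda+O(1)$.

In the dilute limit, a collision and a flight multiply the cross section of a ray bundle by $L_e^{2p}/A_\alpha^2$. The variational principle for the Perron root therefore identifies $\gamma_P$ with the minimum of $\sum\lambda_i-2h$ over stationary measures on collision sequences. This is the pressure rate of Refs. [1,2]. No zero of $D$ has depth less than $y_P$, so minimizing over $x$ in Eq. (19) gives
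$$W(t)\ge\gamma_Pt-\frac{(d-1)^2\Lambda^2n^2}{8(k_0\sigma)^2}-o(n). \tag{27}$$

This bound is attained when the phases align. Suppose that $x$ is real and that $|e^{ix\ell_{\beta\alpha}}-1|\le\tau$ for all entries of $|Q|(y_P)$ that do not tend to zero. Every entry is $O(e^{-p\Lambda(1-\ell_{\beta\alpha})})$, so for these entries $\ell_{\beta\alpha}\to1$. A real shift by $\pi$ then cancels the Dirichlet sign:
$$Q(x+\pi-iy_P+\zeta)=e^{i\zeta}|Q|(y_P)+O(\tau)+o(1). \tag{28}$$
The matrix $|Q|(y_P)$ has the eigenvalue $1$. By Hurwitz's theorem, $D$ has a zero as close as we wish to $x+\pi-iy_P$, provided $\tau$ is small.

*Varying shape.* Dirichlet's box principle aligns all the phases at some multiple $jk_1$ of any given $k_1$, with $j$ bounded in terms of $\tau$ and $N$. A similar use of this principle for resonances appears in [13]. Thus for each $\delta>0$ there is a factor $j_\delta$, independent of the shape, with the following property. If $1/a\ll k_1\lesssim R/a^2$, then some $k_0\in[k_1,j_\delta k_1]$ has $|\gamma-\gamma_P|\le\delta v/R$.

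For example, take three disks whose side ratios are $1+o(1/\Lambda)$. Then
$$\gamma_P=\frac vR\Big[\ln\frac{4R}{(2^{1/2}+3^{1/4})^2a}+o(1)\Big]\approx\frac vR\ln\frac{0.54R}a .$$
This rate occurs for scalene triangles as well. The larger rate $(v/R)\ln(2R/a)$ assigned to them in Table I of [10] therefore cannot hold at all wave numbers.

*Fixed shape.* Now fix the points $\mathbf R_j/R$ and let $F\to0$. Then
$$x\ell_{\beta\alpha}=x(L_e-a\cos\theta_\alpha-a\cos\theta_\beta)+o(1),$$
and only the flights with $L_e=R$ survive in $|Q|(y_P)$. By Bohr's almost periodicity, every interval of length $C_\tau/a$ contains an $x$ at which all the $e^{ixa\cos\theta_\alpha}$ are within $\tau/3$ of $1$. A further shift by at most $2\pi$ gives $e^{ixR}=1$.

So zeros of depth arbitrarily close to $y_P$ occur within $O(1/a)$ of the optimal $x$ in Eq. (27). Moving to one of them costs $O(\sigma^2/a^2)+o(n)$ in $W$. Hence, for every $k_0$ and for $n\gg(\sigma/a)^2$,
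$$W(t)=\gamma_Pt-\frac{(d-1)^2\Lambda^2n^2}{8(k_0\sigma)^2}+o(n),\qquad\gamma_P=\frac vR\Big[(d-1)\ln\frac{2R}a-2\ln\rho_*+o(1)\Big]. \tag{29}$$
Here $\rho_*$ is the spectral radius of the matrix that connects flights of length $R$ with weights $(\cos\theta_\alpha)^{1-p}$.

For spheres the weights equal $1$. Then $\rho_*$ is the largest adjacency eigenvalue of the graph that joins centers at distance exactly $R$. With $\lambda_1+\lambda_2=(2v/R)\ln(2R/a)$ and $h=(v/R)\ln\rho_*$, we obtain Eq. (2) for every fixed shape. The three billiards of [10] have $\rho_*=1,2,3$.

The quadratic term in Eq. (29) comes from the slower components of the packet, which collide less often. It becomes comparable to the entropy term at $n\sim(k_0\sigma/\Lambda)^2$. The exponential law therefore ends on that time scale.

### B. Three- and four-sphere billiards in the diffraction regime

Consider $N=q+1$ equidistant spheres, with $q=2$ or $3$, and let $F\to0$. All packets with $\mathbf b=0$ are equivalent by symmetry, so the theorem applies to each one separately.

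The limiting form of $Q$ factors through the flights. Its nonzero eigenvalues are those of $-(a/2R)e^{ik(R-\sqrt3a)}\mathsf M$, where
$$(\mathsf M\psi)(i,j)=\sum_{l\ne j}\psi(j,l)+(\chi-1)\psi(j,i),\qquad\chi=e^{-i\vartheta},\quad\vartheta=(2-\sqrt3)xa.$$
The phase $\vartheta$ compares a head-on reflection with a reflection at incidence $30^\circ$.

We diagonalize $\mathsf M$ as is usual for weighted backtracking matrices [14]. Constant functions give the eigenvalue $\chi+q-1$. Functions $c_1g(j)+c_2g(i)$ with $\sum g=0$ give the roots $\kappa$ of
$$\kappa^2+\kappa=(\chi-1)(\chi+q-1).$$
On the orthogonal complement of these functions, which is nonzero, $\mathsf M$ is $\chi-1$ times reversal of the flight. Therefore the spectral radius is
$$\rho(\vartheta)=\max\Big\{|\chi+q-1|,\ |\chi-1|,\ \tfrac12\Big|1\pm\sqrt{1+4(\chi-1)(\chi+q-1)}\Big|\Big\}. \tag{30}$$

By Hurwitz's theorem, the highest zeros near $x$ have depth $\ln(2R/a)-\ln\rho(\vartheta)+o(1)$, and they recur at bounded spacing. Put $\vartheta_0=(2-\sqrt3)k_0a$. Equation (26) becomes
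$$W(t)=(\lambda_1+\lambda_2)t+2\min_{w\in\mathbb R}\Big[\frac{\sigma^2w^2}{a^2}-n\ln\rho\big(\vartheta_0+(2-\sqrt3)w\big)\Big]+o(n). \tag{31}$$
For $n\ll(\sigma/a)^2$ the minimizing $w$ tends to zero, and
$$\gamma=\lambda_1+\lambda_2-\frac{2v}R\ln\rho(\vartheta_0)+o(v/R). \tag{32}$$

The range of $\rho$ is exactly $[\sqrt q,q]$. The row sums give $\rho\le q$, with equality at $\vartheta=0$. The identity
$$(q-1)|\chi-1|^2+|\chi+q-1|^2=q^2$$
gives $\rho\ge\sqrt q$. At $\cos\vartheta=1-q/2$, both moduli in this identity equal $\sqrt q$. They are the singular values of $\mathsf M$, so $\mathsf M/\sqrt q$ is then unitary and $\rho=\sqrt q$.

Since $h=(v/R)\ln q$, the rate (32) oscillates between $\lambda_1+\lambda_2-2h$ and $\lambda_1+\lambda_2-h$. Equation (31) describes its crossover to the smaller value at $n\sim(\sigma/a)^2$, as the best-trapped wave numbers in the packet take over. Both time ranges are compatible with Eq. (6). For instance, take $k_0a=\sigma/a=(R/a)^{1/4}$.

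### C. Three-sphere billiard beyond the diffraction regime

Finally, let $N=3$, let $F$ be bounded, and let $n\gg(\sigma/a)^2$. The last condition is automatic when $F$ is bounded away from zero. Call a collision type 0 if it is head-on and type 1 otherwise. A type 1 reflection point lies a distance $a/2$ off the line of centers, toward the third sphere. Hence
$$\ell_{00}=R-2a,\qquad\ell_{11}=R-\sqrt3a,\qquad\ell_{01}=\ell_{10}=\frac{\ell_{00}+\ell_{11}}2+\frac{a^2}{8R}+O(a^3/R^2).$$

Up to a permutation of its rows, $Q$ is a direct sum of identical $2\times2$ blocks, one for each flight. For $x/k_0\to1$ the block is
$$-\frac a{2R}e^{yR}\,\mathsf D\begin{pmatrix}1&e^{iF/8}\\e^{iF/8}&1\end{pmatrix}\mathsf D+o(1),\qquad\mathsf D=\operatorname{diag}\big(e^{ix\ell_{00}/2},e^{ix\ell_{11}/2}\big).$$
The middle matrix is normal, with eigenvalues $1\pm e^{iF/8}$. Its norm is $\rho_F=(2+2|\cos(F/8)|)^{1/2}$. Every relevant zero therefore has depth at least $\ln(2R/a)-\ln\rho_F-o(1)$.

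Conversely, vectors that depend only on the collision type form an invariant subspace, on which $Q$ acts as this block. When $(2-\sqrt3)xa\in2\pi\mathbb Z$, the matrix $\mathsf D$ is a phase times $\operatorname{diag}(1,\pm1)$, and the spectral radius of the block equals its norm. A bounded shift of $x$ adjusts the overall phase, and Hurwitz's theorem gives a zero at the limiting depth. Such values of $x$ lie within $O(1/a)$ of $k_0$, so Eq. (26) yields
$$\gamma=\lambda_1+\lambda_2-\frac vR\ln\big(2+2|\cos(F/8)|\big)+o(v/R).$$
This is Eq. (3).

## V. SUMMARY AND CONCLUSIONS

We wrote the multiple collision series exactly in terms of complex plane waves and reduced it to a finite matrix with controlled error. This gave matching bounds on the envelope of the autocorrelation function. The resulting rates for spheres, valid for $\Lambda\ll n\ll(k_0\sigma/\Lambda)^2$, are collected below.

| Billiard | Regime | $(\lambda_1+\lambda_2-\gamma)R/v$ |
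|---|---|---|
| Any fixed shape | $F\to0$, $n\gg(\sigma/a)^2$ | $2\ln\rho_*$ |
| Triangle, tetrahedron | $F\to0$, $n\ll(\sigma/a)^2$ | $2\ln\rho(\vartheta_0)$ |
| Triangle | $F$ bounded, $n\gg(\sigma/a)^2$ | $\ln(2+2\lvert\cos(F/8)\rvert)$ |

The factor 2 in Eq. (2) expresses complete constructive interference. A packet achieves it when its spectrum contains a wave number at which the orbits are in phase, and when enough time has passed for that component to dominate. In the three-sphere billiard, the Fresnel phases generally prevent such alignment. At $F=4\pi$ they restore the classical rate over the whole exponential stage.

The results concern the envelope and do not resolve individual revival peaks. Apart from the symmetric cases with $F\to0$, the lower bound refers to the best packet in the family (5). The limit $F\to\infty$ is not covered.

## APPENDIX A: SCATTERING AMPLITUDE AT COMPLEX WAVE VECTORS

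We use two published facts about a single ball. The first is the geometrical-optics limit [15]. For real $k$ and real unit vectors with $|s'-s|\ge c$,
$$f(ks',ks)=-(a/2)^p\big(|s'-s|/2\big)^{1-p}e^{-ika|s'-s|}\,[1+O(1/ka)]. \tag{A1}$$
The second is the nontrapping estimate [16]. The cutoff Dirichlet resolvent outside the unit ball is holomorphic and bounded on $L^2$ in a region $\operatorname{Re}k\ge C$, $|\operatorname{Im}k|\le c$.

Put $\varkappa=k_0a$, and let $\chi_1$ be a smooth cutoff that equals $1$ near the ball. The scattered wave is $-\chi_1e^{iK\cdot\mathbf r}$ minus the resolvent applied to $[\Delta,\chi_1]e^{iK\cdot\mathbf r}$. The second fact therefore shows that $f$ is holomorphic and that
$$|f|\le Ca^p\varkappa^C(1+a|K|)(1+a|K'|)\,e^{3a(|\operatorname{Im}K|+|\operatorname{Im}K'|)} \tag{A2}$$
for $\operatorname{Re}k\asymp k_0$ and $a|\operatorname{Im}k|\le c$. By Eq. (8), this is $O(a^p\varkappa^Ce^{U/16})$. That proves Eq. (9), and it proves Eq. (10) when $U\ge(\ln\varkappa)^{3/2}$.

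For smaller $U$, write $K=k(w+\omega\sqrt{1-w\cdot w})$ with $w\perp\omega$, and similarly for $K'$. Since $k_0^{-1/2}\le\sqrt{F_0}/\varkappa$, we have $|w|,|w'|\le C(1+\sqrt U)/\varkappa$. Consider the holomorphic function
$$E(k,w,w')=a^{-p}\big[f+A_\alpha e^{ia\nu_\alpha\cdot(K-K')}\big].$$
With $Z=(k,w,w')$, restrict it to the complex disk
$$\operatorname{Re}Z+\zeta\operatorname{Im}Z,\qquad|\zeta|\le r=\frac{\ln\varkappa}{1+\sqrt U}.$$
The point of interest is $\zeta=i$, and $r\to\infty$. On the disk, the transverse components are $O(\varkappa^{-1}\ln\varkappa)$ and $a|\operatorname{Im}k|=O(a\Lambda\ln\varkappa)=o(1)$. Equation (A2) thus gives $|E|\le\varkappa^C$.

For real $\zeta$ all arguments are real, and
$$|s'-s|=\nu_\alpha\cdot(s'-s)+O(\varkappa^{-2}\ln^2\varkappa).$$
Equation (A1) then gives $|E|\le C\varkappa^{-1/2}$. In the upper half disk, the harmonic measure of the arc seen from $i$ is $(4/\pi)\arctan(1/r)\le2/r$. The two-constants theorem yields
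$$|E(Z)|\le C\varkappa^{-1/2}\varkappa^{C/r}=C\varkappa^{-1/2}e^{C(1+\sqrt U)}=o(1)\,e^{U/8}.$$
This completes the proof of Eq. (10).

## APPENDIX B: NEGLIGIBLE PARTS OF THE WAVE PACKET

*Half flights.* Let $k$ be real. The transform of the full Gaussian is $(4\pi\sigma^2)^{d/4}e^{-\sigma^2(K-k_0\omega_e)^2/2}$. On a half flight with direction $\omega_e$, this is exactly Eq. (14).

For $|u|^2\le c_1k_0$, Eq. (8) gives $|\operatorname{Im}K|\le C\sqrt{k_0}\,|u|$. Truncation then changes the transform by at most
$$Ce^{-(k_0\sigma)^2/8+C\sigma^2|\operatorname{Im}K|^2}\le Ce^{-(k_0\sigma)^2/8+o(1)|u|^2}.$$
The directions of the other half flights stay a fixed distance from $\omega_e$. For small $c_1$ we therefore have $\operatorname{Re}(K-k_0\omega_e)^2\ge ck_0^2$ on them, and the transform is negligible.

For $|u|^2\ge c_1k_0$, we have $|\hat\phi|\le Ce^{k_0\sigma^2|\operatorname{Im}K|}\le Ce^{o(1)|u|^2}$, while Eq. (14) is bounded. The weight $\mu$ supplies a factor $e^{-ck_0}$, which is negligible. In both ranges $|e^{\pm iK\cdot\mathbf b}|\le Ce^{|u|^2/100}$. Hence all the replacements made in Section II D have negligible errors in $L^2(\mu)$.

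*Spectral tails.* Let $\Theta(k)$ be the indicator function of $\{k\in\mathbb R:||k|-k_0|\ge k_0/2\}$ convolved with $\sigma\pi^{-1/2}e^{-\sigma^2k^2}$. It is even and nonnegative, and it exceeds $1/3$ on that set. The Fourier transform of $1-\Theta$ is bounded by $2k_0e^{-s^2/4\sigma^2}$.

By finite propagation speed, $\cos(s\sqrt{-\Delta})\phi$ is the same with and without the scatterers for $|s|\le c$. The expectations of $\Theta(\sqrt{-\Delta})$ in the two cases thus differ by $O(k_0e^{-c/\sigma^2})$, which is negligible. The free expectation is negligible because the momentum distribution is Gaussian, up to the truncation error. So the spectral weight outside $[k_0/2,3k_0/2]$ is negligible.

*Free part.* The free autocorrelation amplitude of the Gaussian has modulus at most $\exp[-(k_0\sigma)^2t^2/(4\sigma^4+t^2)]$. This is negligible for $t\ge2\sigma^2$, a condition implied by Eq. (6).
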